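\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\XX}{\mathsf X}
\newcommand{\YY}{\mathsf Y}
\newcommand{\dist}{\mathsf d}
\newcommand{\mass}{\mathsf m}
\newcommand{\RR}{\mathbb R}
\newcommand{\DIFF}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\fr}{\hfill$\blacksquare$}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{Step #1}.}

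\begin{document}
\title[The BV chain rule on CD spaces]{The chain rule for functions of bounded variation\\ on CD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Vol'pert and Ambrosio--Dal Maso chain rules for vector valued BV functions on every $\CD(K,\infty)$ space, with no dimension bound, infinitesimal Hilbertianity or non-branching assumption. We also characterize the metric measure spaces on which these rules hold, and extend Vol'pert's rule to maps into separable Banach spaces.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $F$ be an $\RR^n$-valued function of bounded variation on a Euclidean space. Vol'pert \cite{Vol67} showed that, for Lipschitz $\varphi\in C^1(\RR^n)$,
\begin{equation}\label{volpert}\tag{V}
\DIFF(\varphi\circ F)=\bigg(\int_0^1\nabla\varphi\big(tF^r+(1-t)F^l\big)\dd t\bigg)\cdot\DIFF F,
\end{equation}
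where $F^l,F^r$ are the one-sided limits of $F$. Ambrosio and Dal Maso \cite{ADM90} later treated all Lipschitz $\varphi$. Both results express a geometric fact: almost every point sees at most two values of $F$. BV functions can be defined on any metric measure space \cite{Mir03,AD14}, but this fact fails already on three segments joined at an endpoint, which is a doubling space with a Poincar\'e inequality (a PI space). Chain rules for scalar functions are available in \cite{AMP04} on PI spaces and, for continuous functions, in \cite{BG22b} on arbitrary spaces.

Brena and Gigli \cite{BG22a} proved \eqref{volpert} on $\RCD(K,N)$ spaces with $N<\infty$, and in \cite{BG23} they obtained the Ambrosio--Dal Maso theorem on the same spaces. These are the results in the literature closest to ours. They depend on the blow-up theory for sets of finite perimeter of \cite{ABS19,BPS23a,BPS23b}, which needs both the dimension bound and infinitesimal Hilbertianity.

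\bigskip

We remove both assumptions. Our main result (Theorem \ref{main}) is that \emph{the Vol'pert and Ambrosio--Dal Maso chain rules hold on every $\CD(K,\infty)$ space} \cite{Stu06,LV09}. The space may be branching and need not be locally compact. On $\CD(K,N)$ spaces with $N<\infty$ the values $F^l,F^r$ are approximate limits of $F$, and we get the Leibniz rule $\DIFF(fg)=\bar f\DIFF g+\bar g\DIFF f$ with the usual precise representatives. The target can be infinite dimensional too: $F^l,F^r$ exist for BV maps into any complete separable metric space, and \eqref{volpert} holds for maps into any separable Banach space.

The proof has two independent parts. The first determines exactly where the chain rule is valid (Theorem \ref{charact}). On an arbitrary metric measure space, \eqref{volpert} holds for all $F$ \emph{if and only if}
\begin{equation}\label{twointro}\tag{T}
\frac{\mathrm d|\DIFF f|}{\mathrm d\per(E,\cdot)}\le 1\quad\per(E,\cdot)\text{-a.e.}\qquad\text{whenever }\chi_E,f\in\BV(\XX)\text{ and }|f|\le\chi_{\XX\setminus E}.
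\end{equation}
We call such spaces two-sided, borrowing the name of a condition on essential boundaries introduced for PI spaces in \cite{BPR20}. We use no tangent cones: $F^l(x)$ and $F^r(x)$ are found as the support of the seminorm that sends $\varphi$ to the density of $|\DIFF(\varphi\circ F)|$ at $x$.

The second part proves \eqref{twointro} under a curvature bound (Theorem \ref{cdtwo}). We ask how much mass can be moved from $E$ to its complement over distances smaller than $\eps$, with a quadratic penalty. Rajala's geodesics with bounded density \cite{Raj12} bound the answer by its Euclidean value. If \eqref{twointro} failed, there would be extra room on one side of the boundary, and Kantorovich duality would give a strictly larger answer.

Estimating a transport through geodesics with bounded density is the idea behind the Poincar\'e inequalities of \cite{Raj12}; compare also the test plans of \cite{AD14}. To pass from $C^1$ to Lipschitz functions we follow the strategy of \cite{BG23}, which combines a closability property with the differentiability theorem of \cite{AM16}, but we do not need the charts used there.

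\bigskip

Two questions are not settled here. For $N=\infty$ we determine $F^l,F^r$ almost everywhere for the total variation, but do not describe them by densities in small balls. Also, we do not know whether every $\mathrm{MCP}(K,N)$ space is two-sided.

\section{Preliminaries}
\subsection{Metric measure spaces and CD spaces}
Throughout, $(\XX,\dist)$ is complete and separable, and $\mass$ is a Borel measure with full support that is finite on bounded sets. We write $\Lip(f)$ for the Lipschitz constant and $\lip(f)(x):=\limsup_{y\to x}|f(y)-f(x)|/\dist(x,y)$ for the slope, which is $0$ at isolated points. For finite measures $\nu,\sigma$, the symbol $\mathrm d\nu/\mathrm d\sigma$ denotes the density of the absolutely continuous part of $\nu$.

The condition $\CD(K,N)$, with $K\in\RR$ and $N\in(1,\infty]$, is that of \cite{Stu06}. We use it through the following result, where $\mathrm e_t(\gamma):=\gamma_t$.

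\begin{thm}[{\cite[Theorem 1.3]{Raj12}}]\label{rajala}
Let $(\XX,\dist,\mass)$ be a $\CD(K,N)$ space, $N\in(1,\infty]$. There are constants $\Lambda(D)$, with $\Lambda(D)\to1$ as $D\searrow0$, such that the following holds. Let $\mu_0,\mu_1\le\mass$ have the same mass and be concentrated on a common set of diameter at most $D$. Then there is a measure $\Pi$ on constant speed geodesics $[0,1]\to\XX$ such that $(\mathrm e_0,\mathrm e_1)_*\Pi$ is a $\dist^2$-optimal coupling of $\mu_0,\mu_1$ and $(\mathrm e_t)_*\Pi\le\Lambda(D)\mass$ for all $t\in[0,1]$.
\end{thm}

The convention of \cite{Raj12} that spaces are geodesic is no restriction here. One can embed $\XX$ isometrically in a separable Banach space, and the density bound keeps $\Pi$-a.e.\ curve in $\XX$. If $N<\infty$, then $\XX$ is a PI space, i.e.\ it is locally uniformly doubling and supports a weak local $(1,1)$-Poincar\'e inequality (\cite{Stu06}, \cite[Theorem 1.1]{Raj12}).

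\subsection{Functions of bounded variation}
For $A\subseteq\XX$ open, $|\DIFF f|(A)$ is the infimum of $\liminf_k\int_A\lip(f_k)\dd\mass$ over locally Lipschitz $f_k\to f$ in $L^1_{\rm loc}(A)$. It is convenient to include the constants, so we write $f\in\BV(\XX)$ if $|\DIFF f|(\XX)<\infty$ and $f-c\in L^1(\mass)$ for some $c\in\RR$. Then $|\DIFF f|$ extends to a finite Borel measure. A Borel set $E$ has finite perimeter if $\chi_E\in\BV(\XX)$, and $\per(E,\cdot):=|\DIFF\chi_E|$. For $F\in\BV(\XX)^n$ we put $\mu_F:=\sum_i|\DIFF F_i|$. This measure is comparable to the total variation used in \cite{BG22a}.

The following facts hold on every metric measure space (\cite{Mir03,AD14,DiM14}; see also \cite[Section 1.4]{BG22a}).
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The map $f\mapsto|\DIFF f|$ is subadditive and absolutely homogeneous. For $A$ open, $|\DIFF f|(A)$ is lower semicontinuous under $L^1_{\rm loc}$ convergence. By outer regularity, a bound $|\DIFF f_k|\le\nu$ with $\nu$ finite therefore passes to $L^1_{\rm loc}$ limits.
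\item\label{B2} If $\varphi:\RR^n\to\RR$ is Lipschitz, then $\varphi\circ F\in\BV(\XX)$ and $|\DIFF(\varphi\circ F)|\le\Lip(\varphi)\mu_F$. In particular, sets of finite perimeter form an algebra.
\item\label{B3} The coarea formula $|\DIFF f|=\int_\RR\per(\{f>t\},\cdot)\dd t$ holds.
\item\label{B4} For $f\in\BV(\XX)$ there are bounded Lipschitz functions $f_k$ with $\|f_k-f\|_{L^1}\to0$ and $\lip(f_k)\mass\rightharpoonup|\DIFF f|$ in duality with $C_{\rm b}(\XX)$.
\end{enumerate}
On a PI space, $\per(E,\cdot)$ and $\mathcal H^h\mres\partial^*E$ are mutually absolutely continuous \cite{Amb02,AMP04}. Here $\mathcal H^h$ is the codimension one Hausdorff measure, and $\partial^*E$ is the set of points where both $E$ and $\XX\setminus E$ have positive upper density. By \ref{B3}, on such spaces $|\DIFF f|\ll\mathcal H^h$.

\subsection{Differentiability of Lipschitz functions}
Given a linear subspace $W\subseteq\RR^n$, we denote by $\nabla_W\varphi(y)\in W$ the gradient at $y$ of the restriction of $\varphi$ to $y+W$, when this restriction is differentiable at $y$.

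\begin{thm}[{\cite[Theorem 1.1, Corollary 8.3, Theorem 5.10]{AM16}}]\label{AM}
For every finite measure $\rho$ on $\RR^n$ there is a Borel field of linear subspaces $W(y)$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item If $\varphi$ is Lipschitz, $\nabla_W\varphi$ exists $\rho$-a.e. Moreover, there are smooth equi-Lipschitz functions $\varphi_j\to\varphi$ uniformly with $\nabla_W\varphi_j\to\nabla_W\varphi$ $\rho$-a.e.
\item If $\tau\in L^1(\rho)^n$ and the distribution $\operatorname{div}(\tau\rho)$ is a finite measure, then $\tau(y)\in W(y)$ for $\rho$-a.e.\ $y$.
\end{enumerate}
\end{thm}

\section{The theory without curvature assumptions}
In this section $(\XX,\dist,\mass)$ is any metric measure space.

\subsection{The distributional differential}
To state a chain rule it is enough to know when two combinations of differentials agree. This can be read from total variations.

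\begin{lem}\label{field}
Let $\cA$ be a separable seminormed space, $\mu$ a finite Borel measure and $L:\cA\to\BV(\XX)$ a linear map with $|\DIFF La|\le C\|a\|\mu$. Then there are seminorms $p_x\le C\|\cdot\|$ on $\cA$, Borel in $x$ and unique up to a $\mu$-negligible set, such that $|\DIFF La|=p_\cdot(a)\mu$ for every $a\in\cA$.
\end{lem}
\begin{proof}
Choose Borel densities of $|\DIFF La|$ for $a$ in a countable dense $\mathbb Q$-linear subspace. Outside one negligible set they are subadditive, absolutely homogeneous over $\mathbb Q$ and bounded by $C\|a\|$. Extend them by continuity, and put $p_x=0$ on the exceptional set. The identity extends to all $a$ by \ref{B1}, and uniqueness follows from separability.
\end{proof}

For $F\in\BV(\XX)^n$, let $N_x$ be the seminorms on $\RR^n$ associated with $\xi\mapsto\xi\cdot F$ and $\mu_F$. Notice that $\sum_iN_x(e_i)=1$ for $\mu_F$-a.e.\ $x$.

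\begin{defn}\label{defdiff}
For $\xi:\XX\to\RR^n$ bounded and Borel, the total variation of the formal sum $\omega=\xi\cdot\DIFF F=\sum_i\xi_i\DIFF F_i$ is the measure $|\omega|:=N_x(\xi(x))\mu_F$. Two formal sums $\omega,\omega'$ are equal on a Borel set $B$ if $|\omega-\omega'|(B)=0$.
\end{defn}

If $\xi$ has the constant value $c$ on $B$, then $|\omega|\mres B=|\DIFF(c\cdot F)|\mres B$. Approximating $\xi$ uniformly by simple functions, we see that $|\omega|$ does not change when $\omega$ is rewritten using linearity, and that
\[
|\omega+\omega'|\le|\omega|+|\omega'|,\qquad|\xi\cdot\DIFF F|\le|\xi|\,\mu_F.
\]

\begin{rem}\label{same}
On $\RCD(K,\infty)$ spaces, \cite{BG22a} defines $\DIFF f$ as $\nu_f|\DIFF f|$, with $|\nu_f|=1$, and this is linear in $f$. Hence the total variation of $\sum_i\xi_i\nu_{F_i}|\DIFF F_i|$ is $|\omega|$ for simple $\xi$, and then for all $\xi$. So the two notions of equality coincide. In the same way, our identities hold for any linear notion of differential with total variation bounded by $|\DIFF f|$.\fr
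\end{rem}

\begin{lem}\label{closure}
Let $g_j,g\in\BV(\XX)$ and let $\xi_j,\xi$ be bounded Borel maps. If $\DIFF g_j=\xi_j\cdot\DIFF F$, $g_j\to g$ in $L^1_{\rm loc}$ and $\xi_j\to\xi$ in $L^1(\mu_F)^n$, then $\DIFF g=\xi\cdot\DIFF F$.
\end{lem}
\begin{proof}
We have $|\DIFF(g_j-g_k)|(\XX)\le\int|\xi_j-\xi_k|\dd\mu_F$, so \ref{B1} gives $|\DIFF(g_j-g)|(\XX)\le\int|\xi_j-\xi|\dd\mu_F$. Therefore $|\DIFF g-\xi\cdot\DIFF F|(\XX)\le2\int|\xi_j-\xi|\dd\mu_F\to0$.
\end{proof}

\subsection{A trace inequality}
Lower semicontinuity alone gives an asymptotic trace inequality with constant one.

\begin{lem}\label{trace}
Let $f\in\BV(\XX)$ be bounded, and let $g_k:\XX\to[0,1]$ be Lipschitz functions with bounded support such that $\|g_kf\|_{L^1}\to0$. Then
\[
\int g_k\dd|\DIFF f|\le\int|f|\,\lip(g_k)\dd\mass+o(1)\qquad\text{as }k\to\infty.
\]
\end{lem}
\begin{proof}
Approximating $f$ as in \ref{B4} and using the product rule for slopes, we get
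\[
|\DIFF((1-g_k)f)|(\XX)\le\int(1-g_k)\dd|\DIFF f|+\int|f|\,\lip(g_k)\dd\mass .
\]
By \ref{B1}, the left hand side is at least $|\DIFF f|(\XX)-o(1)$.
\end{proof}

\begin{lem}\label{separation}
Let $E$ have finite perimeter and let $f,g\in\BV(\XX)$ satisfy $|f|\le\chi_{\XX\setminus E}$ and $|g|\le\chi_E$. Then $|\DIFF f|\wedge|\DIFF g|\le\per(E,\cdot)$.
\end{lem}
\begin{proof}
Take $\eta_k\to\chi_E$ as in \ref{B4} and truncate it to $[0,1]$, which does not increase the slope. Let $\psi:\XX\to[0,1]$ be Lipschitz with bounded support. Lemma \ref{trace} applies to $f$ with $\psi\eta_k$ and to $g$ with $\psi(1-\eta_k)$. Since $|f|+|g|\le1$,
\begin{align*}
\int\psi\dd(|\DIFF f|\wedge|\DIFF g|)&\le\int\psi\eta_k\dd|\DIFF f|+\int\psi(1-\eta_k)\dd|\DIFF g|\\
&\le\int\psi\,\lip(\eta_k)\dd\mass+\Lip(\psi)\|\eta_k-\chi_E\|_{L^1}+o(1).
\end{align*}
The upper limit of the last line is at most $\int\psi\dd\per(E,\cdot)$, and $\psi$ is arbitrary.
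\end{proof}

\subsection{Fine properties}
\begin{defn}
Let $\theta\ge1$. The space satisfies $(\mathrm T_\theta)$ if, for every set $E$ of finite perimeter and every $f\in\BV(\XX)$ with $|f|\le\chi_{\XX\setminus E}$,
\[
\frac{\mathrm d|\DIFF f|}{\mathrm d\per(E,\cdot)}\le\theta\qquad\per(E,\cdot)\text{-a.e.}
\]
It is two-sided if it satisfies $(\mathrm T_1)$.
\end{defn}
The inequality says that $|\DIFF f|\mres B\le\theta\per(E,\cdot)$ for a Borel set $B$ on which $\per(E,\cdot)$ is concentrated. Hence, for any finite measure $\mu$, it implies
\begin{equation}\label{Tmu}
\frac{\mathrm d|\DIFF f|}{\mathrm d\mu}\le\theta\,\frac{\mathrm d\per(E,\cdot)}{\mathrm d\mu}\qquad\mu\text{-a.e.\ where the right hand side is positive.}
\end{equation}

Fix $F\in\BV(\XX)^n$. Let $\cA$ be the space of sums of an affine function and a function in $C^1_c(\RR^n)$, with the seminorm $\Lip$. By \ref{B2} and Lemma \ref{field} there are seminorms $p_x\le\Lip$ with
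\[
|\DIFF(\varphi\circ F)|=p_\cdot(\varphi)\mu_F\qquad\text{for every }\varphi\in\cA.
\]
On linear functions $p_x$ agrees with $N_x$, for $\mu_F$-a.e.\ $x$. Let $\Sigma_x\subseteq\RR^n$ be the \emph{support} of $p_x$, that is, the complement of the union of the open sets $U$ such that $p_x=0$ on $C^1_c(U)$. By a partition of unity, for every open $U$,
\begin{equation}\label{support}
\Sigma_x\cap U=\emptyset\quad\Longleftrightarrow\quad p_x=0\text{ on }C^1_c(U).
\end{equation}
By separability, $\{x:\Sigma_x\cap U\ne\emptyset\}$ is Borel. Also, if $F$ takes values in a closed set $Z$, then $\Sigma_x\subseteq Z$ for $\mu_F$-a.e.\ $x$.

\begin{prop}\label{twovalues}
Assume $(\mathrm T_\theta)$ with $\theta<2$. For $\mu_F$-a.e.\ $x$ one of the following holds:
\begin{enumerate}[label=\roman*)]
\item $\Sigma_x=\{a\}$, and $p_x(\varphi)=0$ for every $\varphi\in\cA$ with $\nabla\varphi(a)=0$;
\item $\Sigma_x=\{a,b\}$ with $a\ne b$, and $p_x(\varphi)=0$ for every $\varphi\in\cA$ with $\varphi(a)=\varphi(b)$.
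\end{enumerate}
\end{prop}
\begin{proof}
By \ref{B2} and \ref{B3}, $\RR^n$ has a countable base $\cU$ of bounded open boxes such that $E_U:=F^{-1}(U)$ has finite perimeter for all $U\in\cU$. Put $w_U:=\mathrm d\per(E_U,\cdot)/\mathrm d\mu_F$. Fix $\zeta\in C^1_c(B_2(0);[0,1])$ equal to $1$ on $B_1(0)$.

\step1 For $\mu_F$-a.e.\ $x$ the following hold for all boxes in $\cU$.
\begin{enumerate}[label=(\alph*)]
\item If $\Sigma_x$ meets both $U$ and $\RR^n\setminus\overline U$, then $w_U(x)>0$.
\item If $w_U(x)>0$, then $p_x(\varphi)\le\theta w_U(x)\|\varphi\|_\infty$ for all $\varphi\in C^1_c(U)$.
\item If $U_1,U_2,U_3$ are disjoint and $w_{U_1}(x)>0$, then $w_{U_2}(x)+w_{U_3}(x)\le\theta w_{U_1}(x)$.
\end{enumerate}
Indeed, let $\varphi\in C^1_c(U)$ and $\psi\in C^1_c(\RR^n\setminus\overline U)$ be bounded by $1$. Lemma \ref{separation} gives $p_x(\varphi)\wedge p_x(\psi)\le w_U(x)$ almost everywhere. Letting $\varphi,\psi$ vary in countable dense sets and using \eqref{support}, we get (a). Similarly, (b) is \eqref{Tmu} for the set $\XX\setminus E_U$ and the function $\varphi\circ F$. Finally, (c) is \eqref{Tmu} for $E_{U_1}$ and $f=\chi_{E_{U_2}}-\chi_{E_{U_3}}$, because $|\DIFF f|=\per(E_{U_2},\cdot)+\per(E_{U_3},\cdot)$ by \ref{B3}.

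\step2 At such an $x$, the set $\Sigma_x$ has at most two points. Otherwise it meets three boxes $U_1,U_2,U_3\in\cU$ with disjoint closures. By (a), the numbers $w_{U_i}(x)$ are positive. Adding the three inequalities given by (c), we obtain $2\le\theta$, a contradiction.

\step3 We claim that, for $\mu_F$-a.e.\ $x$,
\begin{equation}\label{local}
p_x(\varphi)=0\qquad\text{for every }\varphi\in\cA\text{ vanishing near }\Sigma_x.
\end{equation}
Let $\zeta_j:=\zeta(\cdot/j)$ and $\XX_j:=\{x:\Sigma_x\subseteq B_j(0)\}$. By Step 2 these sets cover $\mu_F$-almost all of $\XX$. Let $\ell$ be affine, so that $C:=2\sup_j\Lip(\zeta_j\ell)<\infty$. For $k\ge j$, \eqref{support} gives
\[
|\DIFF(((\zeta_k-\zeta_j)\ell)\circ F)|\le C\mu_F\mres(\XX\setminus\XX_j).
\]
Letting $k\to\infty$ and using \ref{B1}, we find $p_x((1-\zeta_j)\ell)=0$ for a.e.\ $x\in\XX_j$. Affine functions form a finite dimensional space, so the exceptional set can be taken independent of $\ell$. If $\varphi\in\cA$ has affine part $\ell$, then $\varphi=\zeta_j\varphi+(1-\zeta_j)\ell$ for large $j$, and \eqref{local} follows from \eqref{support}. As $N_x\neq0$, we also get $\Sigma_x\ne\emptyset$.

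\step4 Write $\zeta_{a,r}:=\zeta((\cdot-a)/r)$, and recall that $p_x$ vanishes on constants. If $\Sigma_x=\{a\}$, $\varphi(a)=0$ and $\nabla\varphi(a)=0$, then \eqref{local} gives
\[
p_x(\varphi)=p_x(\zeta_{a,r}\varphi)\le\Lip(\zeta_{a,r}\varphi)\to0\qquad\text{as }r\searrow0.
\]
If $\Sigma_x=\{a,b\}$ and $\varphi(a)=\varphi(b)=0$, choose boxes $U\ni a$ and $U'\ni b$ in $\cU$ with disjoint closures. By \eqref{local}, (a) and (b), for small $r$,
\[
p_x(\varphi)\le\theta w_U(x)\|\zeta_{a,r}\varphi\|_\infty+\theta w_{U'}(x)\|\zeta_{b,r}\varphi\|_\infty,
\]
and this tends to $0$ with $r$.
\end{proof}

\subsection{Calculus rules}
\begin{defn}
Two Borel maps $F^l,F^r:\XX\to\RR^n$ are a pair of traces of $F\in\BV(\XX)^n$ if \eqref{volpert} holds for every Lipschitz $\varphi\in C^1(\RR^n)$. In this case we put $J_F:=\{F^l\ne F^r\}$ and $\bar F:=(F^l+F^r)/2$.
\end{defn}
We consider only scalar $\varphi$, since the vector valued case follows componentwise.

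\begin{thm}[Characterization of the chain rule]\label{charact}
The following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $(\XX,\dist,\mass)$ is two-sided;
\item $(\mathrm T_\theta)$ holds for some $\theta<2$;
\item for every $n$, every $F\in\BV(\XX)^n$ has a pair of traces.
\end{enumerate}
In this case $\{F^l(x),F^r(x)\}=\Sigma_x$ for $\mu_F$-a.e.\ $x$, so that the traces are unique up to their order. Moreover, for $\mu_F$-a.e.\ $x\in J_F$ there is $c(x)>0$ with
\begin{equation}\label{rankone}
N_x(\xi)=c(x)\,|\xi\cdot(F^r(x)-F^l(x))|\qquad\text{for every }\xi\in\RR^n.
\end{equation}
\end{thm}
\begin{proof}
Clearly i) implies ii).

\step1 Assume ii). Let $F^l(x)$ and $F^r(x)$ be the lexicographic minimum and maximum of $\Sigma_x$, and $0$ on a negligible Borel set containing the points where Proposition \ref{twovalues} fails. These maps are Borel. Let $\varphi\in\cA$ and let $\xi(x)$ be the integral in \eqref{volpert}. The function $y\mapsto\varphi(y)-\xi(x)\cdot y$ has the same value at $F^l(x)$ and $F^r(x)$, and its gradient vanishes there if the two points coincide. By Proposition \ref{twovalues} it lies in the kernel of $p_x$ for a.e.\ $x$, and this is \eqref{volpert}. For a general Lipschitz $\varphi\in C^1(\RR^n)$, apply Lemma \ref{closure} to $(\zeta_j\varphi)\circ F$, noting that the functions $\zeta_j\varphi$ are equi-Lipschitz.

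\step2 Let now $F^l,F^r$ be any pair of traces, on any space. Write $a=F^l(x)$ and $b=F^r(x)$. By separability, for $\mu_F$-a.e.\ $x$ we have $N_x\ne0$ and
\[
p_x(\varphi)=N_x\bigg(\int_0^1\nabla\varphi(tb+(1-t)a)\dd t\bigg)\qquad\text{for every }\varphi\in\cA.
\]
There are three cases.
\begin{enumerate}[label=(\alph*)]
\item $a=b$. Then $\Sigma_x=\{a\}$.
\item $a\ne b$ and $N_x$ vanishes on $(b-a)^\perp$. Then \eqref{rankone} holds, $p_x(\varphi)=c(x)|\varphi(b)-\varphi(a)|$ and $\Sigma_x=\{a,b\}$.
\item $a\ne b$ and $N_x(e)>0$ for some $e\perp b-a$. For $0\le\eta\in C^1_c(\RR^n)$ and $\varphi(y)=\eta(y)\,e\cdot(y-a)$ we get $p_x(\varphi)=N_x(e)\int_0^1\eta(tb+(1-t)a)\dd t$. So $\Sigma_x$ is the whole segment $[a,b]$.
\end{enumerate}
Under ii), case (c) is excluded by Proposition \ref{twovalues}. This proves the last two assertions.

\step3 Assume iii). Let $E$ have finite perimeter and let $f\in\BV(\XX)$ satisfy $|f|\le\chi_{\XX\setminus E}$. The map $F=(\chi_E,f)$ takes values in $Z:=\{(1,0)\}\cup(\{0\}\times[-1,1])$, so $\Sigma_x\subseteq Z$ almost everywhere. Choose $\varphi\in C^1_c(\RR^2)$ equal to $1$ near $(1,0)$ and to $0$ near the rest of $Z$. Then $\varphi\circ F=\chi_E$, so $p_x(\varphi)=N_x(e_1)$ almost everywhere. In cases (a) and (c) we have $[a,b]\subseteq Z$, hence $N_x(e_1)=0$. Since $\per(E,\cdot)=N_x(e_1)\mu_F$, at $\per(E,\cdot)$-a.e.\ point case (b) holds with $a_1\ne b_1$. Then one of $a,b$ is $(1,0)$, and
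\[
N_x(e_2)=c(x)|b_2-a_2|\le c(x)=N_x(e_1).
\]
This is $(\mathrm T_1)$.
\end{proof}

\begin{rem}
The threshold $2$ is optimal. On three unit segments joined at an endpoint, with the length measure, every perimeter measure is the counting measure of a finite set. So $(\mathrm T_2)$ holds by \ref{B3}. If $E_1,E_2,E_3$ are the legs, then $|\DIFF(\chi_{E_2}-\chi_{E_3})|=2\per(E_1,\cdot)$, and the space is not two-sided.

By iii), two-sidedness is preserved when $\dist$ is replaced by a bi-Lipschitz equivalent distance, or $\mass$ by a measure with density bounded away from $0$ and $\infty$.\fr
\end{rem}

\begin{rem}\label{consistency}
Let the space be two-sided. Then the traces of $F$ lie $\mu_F$-a.e.\ in the closure of its range. If $F$ consists of some of the components of $G$, the corresponding components of $G^l,G^r$ are a pair of traces of $F$. Hence they agree with $F^l,F^r$, up to order, $\mu_F$-a.e.

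For bounded $f,g\in\BV(\XX)$, take $F=(f,g)$ and let $\varphi(y)=y_1y_2$ on a large ball. Then \eqref{volpert} becomes the Leibniz rule
\begin{equation}\label{leibniz}
\DIFF(fg)=\bar f\,\DIFF g+\bar g\,\DIFF f,
\end{equation}
where $(\bar f,\bar g):=\bar F$.\fr
\end{rem}

Set $V_x:=(\ker N_x)^\perp$. On a Euclidean space this is the range of the matrix $\frac{\mathrm d\DIFF F}{\mathrm d|\DIFF F|}(x)$.

\begin{thm}[Chain rule for Lipschitz functions]\label{adm}
Let the space be two-sided, let $F\in\BV(\XX)^n$ and let $\varphi:\RR^n\to\RR$ be Lipschitz. Then $\nabla_{V_x}\varphi(\bar F(x))$ exists for $\mu_F$-a.e.\ $x\notin J_F$, and
\begin{equation}\label{admeq}
\DIFF(\varphi\circ F)=
\begin{cases}
\nabla_V\varphi(\bar F)\cdot\DIFF F&\text{on }\XX\setminus J_F,\\[3pt]
\dfrac{\varphi(F^r)-\varphi(F^l)}{|F^r-F^l|^2}\,(F^r-F^l)\cdot\DIFF F&\text{on }J_F.
\end{cases}
\end{equation}
\end{thm}
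\begin{proof}
Put $F^t:=tF^r+(1-t)F^l$ and $\rho:=\int_0^1F^t_*\mu_F\dd t$, and let $W$ be given by Theorem \ref{AM}. Notice that $\bar F_*(\mu_F\mres(\XX\setminus J_F))\le\rho$.

\step1 We show that $V_x\subseteq W(\bar F(x))$ for $\mu_F$-a.e.\ $x\notin J_F$. Fix $i$ and let $v(y)$ be the orthogonal projection of $e_i$ onto $W(y)^\perp$. Consider the subspace
\[
\{(\psi,\nabla\psi):\psi\in C^1_c(\RR^n)\}\subseteq C_0(\RR^n)\times L^1(\rho)^n.
\]
A continuous linear functional vanishing on it is a pair $(\lambda,\tau)$, with $\lambda$ a finite signed measure and $\tau\in L^\infty(\rho)^n$, such that $\operatorname{div}(\tau\rho)=\lambda$. By Theorem \ref{AM} ii) it vanishes on $(0,v)$. The Hahn--Banach theorem thus gives $\psi_j\in C^1_c(\RR^n)$ with $\psi_j\to0$ uniformly and $\nabla\psi_j\to v$ in $L^1(\rho)^n$. By the choice of $\rho$,
\[
\int_0^1\nabla\psi_j(F^t)\dd t\to\xi:=\int_0^1v(F^t)\dd t\qquad\text{in }L^1(\mu_F)^n.
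\]
Lemma \ref{closure} and \eqref{volpert} give $\xi\cdot\DIFF F=0$. So $v(\bar F(x))\in\ker N_x$ for a.e.\ $x\notin J_F$, and the claim follows by varying $i$.

\step2 Step 1 and Theorem \ref{AM} i) give the asserted differentiability. Take $\varphi_j$ as in that theorem. Formula \eqref{admeq} holds for $\varphi_j$. Indeed, the coefficient in \eqref{volpert} can be replaced by its projection onto $V_x$, and on $J_F$ the space $V_x$ is spanned by $F^r-F^l$, by \eqref{rankone}. The coefficients in \eqref{admeq} for $\varphi_j$ are uniformly bounded and converge $\mu_F$-a.e.\ to those for $\varphi$. Lemma \ref{closure} concludes the proof.
\end{proof}

On PI spaces the traces have their classical meaning. We write $f^\wedge,f^\vee$ for the approximate lower and upper limits of $f$.

\begin{prop}\label{lebesgue}
Let the space be two-sided and PI, and let $F\in\BV(\XX)^n$. For $\mu_F$-a.e.\ $x$ and every open $U\subseteq\RR^n$, the set $F^{-1}(U)$ has positive upper density at $x$ if $U$ contains one of $F^l(x),F^r(x)$, and density one if $U$ contains both. In particular, $\{F_i^l,F_i^r\}=\{F_i^\wedge,F_i^\vee\}$ $\mu_F$-a.e., for every $i$.
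\end{prop}
\begin{proof}
It suffices to treat the countably many finite unions $U$ of boxes in $\cU$, one at a time. Put $E:=F^{-1}(U)$, and let $E^0$ be the set of points where $E$ has density zero. If $\varphi\in C^1_c(U)$ and $t\ne0$, then $\partial^*\{\varphi\circ F>t\}$ does not meet $E^0$. So $|\DIFF(\varphi\circ F)|(E^0)=0$ by \ref{B3}, and $\Sigma_x\cap U=\emptyset$ for $\mu_F$-a.e.\ $x\in E^0$. This is the first assertion.

The constants $0$ and $1$ are a pair of traces of $\chi_E$. By Remark \ref{consistency}, at $\per(E,\cdot)$-a.e.\ point one trace of $(F,\chi_E)$ has the form $(a,0)$. It lies in the closure of the range of $(F,\chi_E)$, so $a\notin U$. Since $\mu_F\mres\partial^*E\ll\mathcal H^h\mres\partial^*E\ll\per(E,\cdot)$, the same remark gives $\Sigma_x\not\subseteq U$ for $\mu_F$-a.e.\ $x\in\partial^*E$. Thus, almost everywhere, $\Sigma_x\subseteq U$ implies $x\notin E^0\cup\partial^*E$, which means that $E$ has density one at $x$.
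\end{proof}

\subsection{Infinite dimensional targets}
Let $(\YY,\dist_\YY)$ be complete and separable. Following \cite{Amb90} (see also \cite{BNP23}), we say that a Borel map $F:\XX\to\YY$ belongs to $\BV(\XX,\YY)$ if there is a finite measure $\mu$ such that $\varphi\circ F\in\BV(\XX)$ and $|\DIFF(\varphi\circ F)|\le\Lip(\varphi)\mu$ for all Lipschitz $\varphi:\YY\to\RR$. The least such $\mu$ is denoted by $|\DIFF F|$. It is the supremum of $|\DIFF(\varphi\circ F)|$ over a countable family $\Phi_0$ of $1$-Lipschitz functions, which can be taken bounded by truncation and \ref{B3}.

\begin{thm}\label{metric}
Let $\XX$ be two-sided and $F\in\BV(\XX,\YY)$. There are Borel maps $F^l,F^r:\XX\to\YY$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item For every Lipschitz $\Psi:\YY\to\RR^n$, the maps $\Psi(F^l),\Psi(F^r)$ are a pair of traces of $\Psi\circ F$.
\item For every Lipschitz $\varphi:\YY\to\RR$ and every open $O\subseteq\YY$,
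\begin{gather}
\dist_\YY(F^l,F^r)\,|\DIFF(\varphi\circ F)|=|\varphi(F^r)-\varphi(F^l)|\,|\DIFF F|,\label{mjump}\\
|\DIFF(\varphi\circ F)|\le\Lip(\varphi|_O)\,|\DIFF F|\qquad\text{on }\{F^l=F^r\in O\}.\label{mdiffuse}
\end{gather}
\item If $\YY$ is a Banach space, \eqref{volpert} holds for every Lipschitz $\varphi\in C^1(\YY)$.
\end{enumerate}
\end{thm}
In iii), $\nabla\varphi$ is the Fr\'echet differential, and Definition \ref{defdiff} is used with $\RR^n$ replaced by the closed span of $\nabla\varphi(\YY)$ in $\YY^*$, which is separable.
\begin{proof}
Let $\{y_i\}_i$ be dense in $\YY$, and put $\psi_i:=1\wedge\dist_\YY(\cdot,y_i)$ and $\eta_k:=\min_{i\le k}\psi_i$. Let $\Phi=(\varphi_1,\varphi_2,\dots)$ be a sequence of Lipschitz functions containing $\Phi_0$ and all the $\psi_i$ and $\eta_k$.

\step1 Order the traces of $G_n:=(\varphi_1,\dots,\varphi_n)\circ F$ lexicographically. At $|\DIFF F|$-a.e.\ point the density of $\mu_{G_n}$ is positive for all large $n$. By Remark \ref{consistency}, the traces fit together into Borel maps $T^l,T^r:\XX\to\RR^{\mathbb N}$ whose first $n$ components are traces of $G_n$, for every $n$. Almost everywhere, $T^l$ and $T^r$ lie in the closure of $\Phi(\YY)$. We show that they lie in $\Phi(\YY)$.

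Let $h_k:=\eta_k\circ F$, and let $f:=\varphi\circ F$ with $\varphi\in\Phi_0$. Denote by $\bar h_k,\bar f$ the corresponding components of $(T^l+T^r)/2$. Then $h_k\searrow0$ everywhere, while $\bar h_k$ decreases $|\DIFF F|$-a.e.\ to some $\bar h\ge0$. For $c\in\mathbb Q$, \eqref{leibniz} gives
\[
|\DIFF((1-h_k)(f-c))|\le(1-\bar h)|\DIFF f|+|\bar f-c|\,|\DIFF F|.
\]
Letting $k\to\infty$, we obtain $\bar h|\DIFF f|\le|\bar f-c|\,|\DIFF F|$ from \ref{B1}. Taking the infimum over $c$ yields $\bar h|\DIFF f|=0$. By the choice of $\Phi_0$, we have $\bar h=0$ $|\DIFF F|$-a.e.

At such a point $x$, take $z_j\in\YY$ with $\Phi(z_j)\to T^l(x)$. Then $\inf_i\lim_j\psi_i(z_j)=0$, so $\{z_j\}_j$ is a Cauchy sequence. Its limit $F^l(x)$ satisfies $\Phi(F^l(x))=T^l(x)$. We define $F^r$ in the same way. These maps are Borel, since their compositions with all the $\psi_i$ are. By Remark \ref{consistency}, adding the components of $\Psi$ to $\Phi$ leaves $\{F^l,F^r\}$ unchanged almost everywhere. This proves i).

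\step2 By i) and \eqref{rankone} applied to $(\varphi,\psi)\circ F$, for all Lipschitz $\varphi,\psi$,
\[
|\psi(F^r)-\psi(F^l)|\,|\DIFF(\varphi\circ F)|=|\varphi(F^r)-\varphi(F^l)|\,|\DIFF(\psi\circ F)|.
\]
The supremum over $\psi\in\Phi_0\cup\{\dist_\YY(\cdot,y_i)\}_i$ gives \eqref{mjump}.

For \eqref{mdiffuse}, subtract a McShane extension of $\varphi|_O$, so that $\varphi=0$ on $O$. Let $\psi:=1\wedge\dist_\YY(\cdot,\YY\setminus O)$ and $\eta\in C^1_c(\RR\times(0,\infty))$. The function $(s,t)\mapsto s\eta(s,t)$ vanishes on the range of $(\varphi,\psi)$. Hence \eqref{volpert} gives $\eta(0,\psi(F^l))\,\DIFF(\varphi\circ F)=0$ on $\{F^l=F^r\in O\}$. As $\eta$ is arbitrary and $\psi>0$ on $O$, \eqref{mdiffuse} follows.

\step3 Let $\YY$ and $\varphi$ be as in iii). Apply Lemma \ref{field}, with $\mu=|\DIFF F|$, to the space generated by $\varphi$ and the closed span of $\nabla\varphi(\YY)$. By separability, for a.e.\ $x$ the resulting seminorm $p_x$ satisfies the pointwise forms of \eqref{mjump} and \eqref{mdiffuse}, for all functions in this space and all $O$ in a countable base. Let $\xi(x)\in\YY^*$ be the integral in \eqref{volpert}. The function $\varphi-\xi(x)$ has equal values at $F^l(x)$ and $F^r(x)$. If these points coincide, its Lipschitz constant on a ball centred there tends to $0$ with the radius. In both cases $p_x(\varphi-\xi(x))=0$.
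\end{proof}

\section{The theory for CD spaces}
\subsection{Transport across a boundary}
\begin{thm}\label{cdtwo}
Every $\CD(K,N)$ space, with $K\in\RR$ and $N\in(1,\infty]$, is two-sided.
\end{thm}
\begin{proof}
For $\theta\ge1$ put
\[
M(\theta):=(1+\theta^{-1}+\theta^{-2})^{-1/2},\qquad\kappa(\theta):=\tfrac23M(\theta).
\]
The function $\kappa$ is strictly increasing, and $\kappa(1)=\frac2{3\sqrt3}=\max_{s\ge0}s(1-s^2)$.

Suppose that $(\mathrm T_1)$ fails for $E$ and $f$. Then, for some $\theta>1$, the density $\mathrm d|\DIFF f|/\mathrm d\per(E,\cdot)$ is at least $\theta$ on a set of positive perimeter measure. Choose $D>0$ so that the constant $\Lambda:=\Lambda(D)$ of Theorem \ref{rajala} satisfies
\begin{equation}\label{choice}
\Lambda\kappa(1)<\kappa(\theta).
\end{equation}
By separability and inner regularity there is a compact set $C$, of diameter at most $D/2$, with
\begin{equation}\label{bad}
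\per(E,C)>0\qquad\text{and}\qquad|\DIFF f|\ge\theta\,\per(E,\cdot)\mres C.
\end{equation}
Write $C_r:=\{\dist(\cdot,C)\le r\}$, fix $0<\eps<\delta<D/4$, and set
\[
\alpha:=\mass\mres(C_\delta\cap E),\qquad\beta:=\mass\mres(C_\delta\setminus E),\qquad k(x,y):=\big(1-\eps^{-2}\dist(x,y)^2\big)^+.
\]
Let $\mathcal T$ be the supremum of $\int k\dd\pi$ over non negative measures $\pi$ on $\XX\times\XX$ whose marginals are at most $\alpha$ and $\beta$ respectively.

\step1 We prove that
\begin{equation}\label{upper}
\mathcal T\le\eps\,\Lambda\kappa(1)\,\per(E,C_{2\delta}).
\end{equation}
Let $\pi$ be admissible. We may assume that it is concentrated on $\{\dist<\eps\}$. Let $\Pi$ be given by Theorem \ref{rajala} for the marginals of $\pi$, and put $\ell(\gamma):=\dist(\gamma_0,\gamma_1)$. For $\Pi$-a.e.\ $\gamma$ we have $\gamma_0\in C_\delta\cap E$ and $\gamma_1\notin E$, so $\ell>0$. By optimality,
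\[
\int k\dd\pi\le\int(1-\eps^{-2}\ell^2)\dd\Pi\le\int_{\{\ell<\eps\}}(1-\eps^{-2}\ell^2)\dd\Pi\le\eps\kappa(1)\int_{\{\ell<\eps\}}\frac1\ell\dd\Pi.
\]
Take $\eta_j\to\chi_E$ as in \ref{B4}, converging also $\mass$-a.e. Then $|\eta_j(\gamma_0)-\eta_j(\gamma_1)|\to1$ for $\Pi$-a.e.\ $\gamma$. The curves with $\ell<\eps$ stay in the closed set $C_{2\delta}$. By Fatou's lemma and the density bound,
\begin{align*}
\int_{\{\ell<\eps\}}\frac1\ell\dd\Pi&\le\liminf_j\int_{\{\ell<\eps\}}\int_0^1\lip(\eta_j)(\gamma_t)\dd t\dd\Pi(\gamma)\\
&\le\Lambda\limsup_j\int_{C_{2\delta}}\lip(\eta_j)\dd\mass\le\Lambda\per(E,C_{2\delta}).
\end{align*}

\step2 There are continuous functions $u,w:\XX\to[0,1]$ such that
\begin{equation}\label{dual}
u(x)+w(y)\ge k(x,y)\quad\text{for all }x,y\in\XX,\qquad\int u\dd\alpha+\int w\dd\beta\le\mathcal T+\eps^2.
\end{equation}
To see this, we add an isolated point $*$ to $\XX$, as in \cite{CM10}, and extend $k$ by zero. The measures $\hat\alpha:=\alpha+\beta(\XX)\delta_*$ and $\hat\beta:=\beta+\alpha(\XX)\delta_*$ have the same mass, and each of their couplings restricts to an admissible measure on $\XX\times\XX$. Kantorovich duality for bounded continuous costs \cite[Theorem 5.10]{Vil09} gives bounded continuous $\hat u,\hat w$ with $\hat u(x)+\hat w(y)\ge k(x,y)$ everywhere and $\int\hat u\dd\hat\alpha+\int\hat w\dd\hat\beta\le\mathcal T+\eps^2$. The functions $u:=\hat u+\hat w(*)$ and $w:=\hat w+\hat u(*)$ are non negative. They satisfy \eqref{dual}, because $\hat u(*)+\hat w(*)\ge0$. Since $k\le1$, we can truncate them at $1$.

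\step3 Define
\[
g(z):=\int_0^1\inf_{B_{\eps s}(z)}u\dd s,\qquad h(z):=\int_0^1\inf_{B_{\eps s}(z)}w\dd s.
\]
If $\dist(z,z')=\eps r$, then $B_{\eps s}(z')\subseteq B_{\eps(s+r)}(z)$, so
\[
g(z')\ge\int_r^{1+r}\inf_{B_{\eps s}(z)}u\dd s\ge g(z)-r\,u(z).
\]
Exchanging $z$ and $z'$, we see that $g$ is Lipschitz. The same holds for $h$, and the continuity of $u,w$ gives
\begin{equation}\label{slopes}
0\le g\le u,\qquad\lip(g)\le u/\eps,\qquad0\le h\le w,\qquad\lip(h)\le w/\eps.
\end{equation}
Let $M:=M(\theta)\le1$. A change of variables, \eqref{dual} and the triangle inequality give, for every $z$,
\begin{equation}\label{pointwise}
\begin{split}
g(z)+\theta h(z)&\ge\int_0^M\Big(\inf_{B_{\eps s}(z)}u+\inf_{B_{\eps(M-s)/\theta}(z)}w\Big)\dd s
\ge\int_0^M\Big(1-\big(s+\tfrac{M-s}\theta\big)^2\Big)\dd s\\
&=M-\frac{M^3}3(1+\theta^{-1}+\theta^{-2})=\kappa(\theta).
\end{split}
\end{equation}

\step4 Let $\psi:=(1-2\dist(\cdot,C)/\delta)^+$. We keep $\delta$ fixed and let $\eps\searrow0$ along a sequence. By \eqref{upper}, \eqref{dual} and \eqref{slopes},
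\[
\|\psi g\chi_E\|_{L^1}+\|\psi hf\|_{L^1}\le\int u\dd\alpha+\int w\dd\beta\to0.
\]
So Lemma \ref{trace} applies to $\chi_E$ with $\psi g$ and to $f$ with $\psi h$. Using \eqref{pointwise} and \eqref{bad}, then that lemma, and then \eqref{slopes}, we obtain
\begin{align*}
\kappa(\theta)\per(E,C)&\le\int\psi g\dd\per(E,\cdot)+\int\psi h\dd|\DIFF f|\\
&\le\int_E\lip(\psi g)\dd\mass+\int_{\XX\setminus E}\lip(\psi h)\dd\mass+o(1)\\
&\le\Big(\frac1\eps+\frac2\delta\Big)\bigg(\int u\dd\alpha+\int w\dd\beta\bigg)+o(1)\\
&\le\Lambda\kappa(1)\per(E,C_{2\delta})+o(1).
\end{align*}
The last line follows from \eqref{dual} and \eqref{upper}. Letting $\eps\searrow0$ and then $\delta\searrow0$, we find $\kappa(\theta)\per(E,C)\le\Lambda\kappa(1)\per(E,C)$. This contradicts \eqref{choice} and \eqref{bad}.
\end{proof}

\begin{rem}
The curvature bound entered only through Theorem \ref{rajala}, which is a form of the bounded interpolation property of \cite{GN22}. By Theorem \ref{charact} it is enough to prove $(\mathrm T_\theta)$ for one $\theta<2$. So the same proof shows that any metric measure space is two-sided if the conclusion of Theorem \ref{rajala} holds for one $D>0$ with a constant $\Lambda<\kappa(2)/\kappa(1)=\sqrt{12/7}$. We do not claim that this value is optimal.\fr
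\end{rem}

\subsection{Calculus rules}
We can now collect the results.

\begin{thm}[Chain rule on CD spaces]\label{main}
Let $(\XX,\dist,\mass)$ be a $\CD(K,N)$ space, with $K\in\RR$ and $N\in(1,\infty]$, and let $F\in\BV(\XX)^n$.
\begin{enumerate}[label=\roman*)]
\item There are Borel maps $F^l,F^r:\XX\to\RR^n$, unique $\mu_F$-a.e.\ up to their order, such that \eqref{volpert} holds for every Lipschitz $\varphi\in C^1(\RR^n)$.
\item Every Lipschitz $\varphi:\RR^n\to\RR$ is differentiable at $\bar F(x)$ along $V_x$ for $\mu_F$-a.e.\ $x\notin J_F$, and \eqref{admeq} holds.
\item Bounded $f,g\in\BV(\XX)$ satisfy \eqref{leibniz}, hence $|\DIFF(fg)|\le|\bar f||\DIFF g|+|\bar g||\DIFF f|$.
\item The conclusions of Theorem \ref{metric} hold. In particular, \eqref{volpert} holds for BV maps into any separable Banach space.
\item If $N<\infty$, then $\{F_i^l,F_i^r\}=\{F_i^\wedge,F_i^\vee\}$ $\mu_F$-a.e.\ for every $i$. In particular, in iii) one can take $\bar f=(f^\wedge+f^\vee)/2$ and $\bar g=(g^\wedge+g^\vee)/2$.
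\end{enumerate}
\end{thm}
\begin{proof}
The space is two-sided by Theorem \ref{cdtwo}. The five items follow, in order, from Theorem \ref{charact}, Theorem \ref{adm}, Remark \ref{consistency}, Theorem \ref{metric} and Proposition \ref{lebesgue}.
\end{proof}

On $\RCD(K,N)$ spaces with $N<\infty$, Remark \ref{same} and the uniqueness in i) show that $F^l,F^r$ are the maps constructed in \cite{BG22a}. Items i) and ii) then reduce to the chain rules of \cite{BG22a} and \cite{BG23}.

\end{document}
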